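# KERNEL ESTIMATORS OF COPULAS: WEAK CONVERGENCE FROM A SINGLE EXPANSION

Claude

*Autonomous unpublished manuscript*

We give a short proof of the weak convergence theorem of Omelka, Gijbels and Veraverbeke [*Ann. Statist.* **37** (2009) 3023–3058] for kernel estimators of a copula whose second order derivatives may be unbounded. Kernel smoothing and estimation of the marginals both displace the argument of the copula. The two displacements fit into the same small window, on which the copula is almost affine, so one Taylor bound handles both. The only limit theorem needed is Donsker's theorem for the ordinary empirical distribution function; no result on the empirical copula process is used. For the local linear and mirror-reflection estimators we recover the theorem in full, with one hypothesis fewer. For the transformation estimator the published hypotheses turn out to be insufficient, and we replace them by a necessary and sufficient condition.

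## 1. Introduction

Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be independent observations from a bivariate distribution function $H$ with continuous marginals $F$ and $G$. The copula of $H$ is the unique function $C$ on $[0,1]^2$ for which
$$H(x,y)=C(F(x),G(y)).$$
It is the distribution function of the unobservable pairs $(U_i,V_i)=(F(X_i),G(Y_i))$. Replacing $F$ and $G$ by their empirical versions $F_n$ and $G_n$ leads to the empirical copula of Deheuvels (1979).

Smooth alternatives originate from Gijbels and Mielniczuk (1990), Fermanian, Radulović and Wegkamp (2004) and Chen and Huang (2007). Omelka, Gijbels and Veraverbeke (2009), henceforth OGV, modified these three estimators to allow for derivatives that explode at the corners, as happens in the Clayton, Gumbel, normal and Student families. Their main result, Theorem 2, asserts weak convergence of the modified estimators on the whole unit square. Its proof, building on van der Vaart (1994), first shows that a class of kernels indexed by locations, bandwidths and monotone maps is Donsker. It continues with two Hadamard differentiability lemmas, the functional delta method and a separate argument at the corners. It ends with bias calculations, which proceed region by region for the mirror-reflection estimator.

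A more economical scheme has since emerged. Segers (2012) proved the asymptotic representation of the empirical copula under weak smoothness conditions. Segers, Sibuya and Tsukahara (2017) wrote the Bernstein estimator as a mixture of values of the empirical copula, and transferred the representation to it. Kojadinovic and Yi (2021) allowed general mixtures. The work closest to ours is Kojadinovic (2022), which obtains almost sure rates under growth conditions on the second order derivatives. The last two papers require mixing probability measures with variance $O(u(1-u)/n)$. They do not cover the estimators of OGV, whose mixing measures may be signed and have width of order $n^{-1/3}$. An adaptation of their scheme would have three parts: the representation of the empirical copula process, the equicontinuity of that process, and a bound on the bias.

Our first aim is to show that the Taylor bound needed for the third part makes the other two unnecessary. We choose a window around each point, just wide enough that it contains both the support of the kernel and the random shift caused by estimating the marginals. On this window the empirical copula is an affine function up to $o_P(n^{-1/2})$. Any smoother that stays inside the window and reproduces affine functions therefore has the usual limit. Checking this for the local linear and mirror-reflection estimators takes a few lines each and does not involve the copula. We need no new Donsker class, no delta method, no limit theorem for quantiles and no continuity of the derivatives at the boundary.

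Several ingredients are borrowed. The mixture viewpoint is that of Segers, Sibuya and Tsukahara (2017). Identity (12) below is the customary starting point for the empirical copula; see Segers (2012). Using the Lipschitz property near the boundary and derivatives elsewhere is a device found in OGV, Segers (2012) and Kojadinovic (2022). The shape of our window is the Nikolskii–Timan scale of polynomial approximation [see DeVore and Lorentz (1993)].

Our second aim is to settle the case of the transformation estimator. This part of the theorem of OGV is false as printed. We prove it in all cases in which it is true, and give a counterexample to the printed statement.

Section 2 recalls the estimators and states the results. Appendices A and B contain the proofs of convergence. Appendix C treats necessity and the counterexample.

## 2. The kernel estimators and their weak convergence

The pseudo-observations are $\hat U_i=\hat F_n(X_i)$ and $\hat V_i=\hat G_n(Y_i)$. As in OGV, the functions $\hat F_n,\hat G_n:\mathbb R\to[0,1]$ are assumed throughout to be nondecreasing and to satisfy
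$$\eta_n:=\max\{\|\hat F_n-F_n\|_\infty,\ \|\hat G_n-G_n\|_\infty\}=o_P(n^{-1/2}).\tag{1}$$
All the estimators have the form
$$\hat C_n(u,v)=\frac1n\sum_{i=1}^n W_u(\hat U_i)\,W_v(\hat V_i),\tag{2}$$
with nonrandom weight functions $W_u$ that depend on $n$. We write $\mathbb C_n=\sqrt n(\hat C_n-C)$, adding a superscript to name the estimator.

Let $k$ be a symmetric probability density on $[-1,1]$, with distribution function $K$ and variance $\sigma^2$. Let $S$ be a random variable with density $k$, and let $h=h_n>0$ be the bandwidth. The letter $b$ denotes one of the two functions
$$b(u)\equiv1\qquad\text{or}\qquad b(u)=\min(\sqrt u,\sqrt{1-u}),$$
and we call the second the *shrinking factor*.

### 2.1. Local linear estimator

With $a_l=\int_{(u-1)/h}^{u/h}s^lk(s)\,ds$, put
$$k_{u,h}(s)=\frac{k(s)(a_2-a_1s)}{a_0a_2-a_1^2}\,\mathbb I\Big\{\frac{u-1}h<s<\frac uh\Big\},\qquad W_u(z)=\int_{-\infty}^{(u-z)/(b(u)h)}k_{u,h}(s)\,ds.\tag{3}$$
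For $b\equiv1$ this gives the estimator $\hat C_n^{(\mathrm{LL})}$ of Chen and Huang (2007). The shrinking factor gives the estimator $\hat C_n^{(\mathrm{LLS})}$ of OGV.

### 2.2. Mirror-reflection estimator

The sum over the nine reflected copies of a pseudo-observation factorizes, and yields (2) with
$$W_u(z)=g_u(z)+g_u(-z)+g_u(2-z),\qquad g_u(t)=K\Big(\frac{u-t}{b(u)h}\Big)-K\Big(\frac{-t}{b(u)h}\Big).\tag{4}$$
The two choices of $b$ give $\hat C_n^{(\mathrm{MR})}$ and $\hat C_n^{(\mathrm{MRS})}$.

When $b(u)=0$, formulas (3) and (4) are read as limits, so that $W_0=0$ and $W_1=1$ on $(0,1)$. Any bounded values may be used at $z\in\{0,1\}$.

### 2.3. Transformation estimator

Let $\Phi$ be a continuous distribution function and $\Phi^{-1}(u)=\inf\{t:\Phi(t)\ge u\}$. The estimator $\hat C_n^{(\mathrm T)}$ uses $\hat F_n=\frac n{n+1}F_n$, $\hat G_n=\frac n{n+1}G_n$ and
$$W_u(z)=K\Big(\frac{\Phi^{-1}(u)-\Phi^{-1}(z)}h\Big).\tag{5}$$
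Its behavior is governed by the error made in smoothing $\Phi$ itself,
$$\beta_n=\sup_{t\in\mathbb R}|\mathrm E\,\Phi(t-h_nS)-\Phi(t)|.$$

### 2.4. Main results

Our only assumption on the copula is that, for some constant $M$, its second order partial derivatives exist and satisfy
$$|C_{uu}|\le\frac M{b(u)^2},\qquad|C_{uv}|\le\frac M{b(u)b(v)},\qquad|C_{vv}|\le\frac M{b(v)^2}\tag{6}$$
at all $(u,v)\in[0,1]^2$ with $b(u)b(v)>0$. For $b\equiv1$, this is the hypothesis of Theorem 1 of OGV. For the shrinking factor it is their condition (9), because $u(1-u)\le b(u)^2\le2u(1-u)$.

A copula is nondecreasing and 1-Lipschitz in each argument, and linear along each edge of the square. Hence $C_u(u,v)$ exists and lies in $[0,1]$ whenever $b(u)>0$. We set it to zero otherwise, and treat $C_v$ likewise. The limit process is
$$G_C(u,v)=B_C(u,v)-C_u(u,v)B_C(u,1)-C_v(u,v)B_C(1,v),\tag{7}$$
where $B_C$ is the tight centered Gaussian process with covariance $C(u\wedge u',v\wedge v')-C(u,v)C(u',v')$. The convention on $C_u$ and $C_v$ has no effect on $G_C$, since $B_C$ vanishes at the corners.

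The width of the window is measured by
$$r_n(u)=\max\{n^{-1/4}b(u),\ n^{-1/2}\}.\tag{8}$$

**THEOREM 1.** *Assume (1) and (6), and let the functions $W_u$ be left-continuous on $(0,1)$. Suppose there are a constant $B$ and numbers $\varepsilon_n\to0$ such that, for all large $n$ and all $u\in[0,1]$:*

- (W1) *$|W_u|\le B$, and the total variation of $W_u$ on $(0,1)$ is at most $B$;*
- (W2) *$W_u(z)=\mathbb I\{z\le u\}$ for all $z\in(0,1)$ with $|z-u|>\varepsilon_nr_n(u)$;*
- (W3) *$\big|\int_0^1W_u(z)\,dz-u\big|\le\varepsilon_nn^{-1/2}$.*

*Then $\mathbb C_n$ converges weakly to $G_C$ in $\ell^\infty([0,1]^2)$.*

**THEOREM 2.** *Assume (1), and assume (6) with the shrinking factor.*

(i) *If $h_n=o(n^{-1/4})$, then $\mathbb C_n^{(\mathrm{LLS})}$ and $\mathbb C_n^{(\mathrm{MRS})}$ converge weakly to $G_C$ in $\ell^\infty([0,1]^2)$. If (6) also holds with $b\equiv1$, then so do $\mathbb C_n^{(\mathrm{LL})}$ and $\mathbb C_n^{(\mathrm{MR})}$.*

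(ii) *The process $\mathbb C_n^{(\mathrm T)}$ converges weakly to $G_C$ in $\ell^\infty([0,1]^2)$ if and only if $\beta_n=o(n^{-1/2})$. In particular, it does so if $\Phi'$ is Lipschitz and $h_n=o(n^{-1/4})$.*

Part (i) contains Theorem 1 of OGV and the first assertion of their Theorem 2, both stated for $h_n=O(n^{-1/3})$. Their assumption (19), that $C_u$ and $C_v$ are continuous except at the four corners, is not needed.

**REMARK.** For $\mathbb C_n^{(\mathrm T)}$, the only conditions that OGV place on $\Phi$ are that $\Phi'$ and $\Phi'^2/\Phi$ are bounded. Their proof uses boundedness of the second order derivatives of $C(\Phi(s),\Phi(t))$, which also requires a bound on $\Phi''$. Appendix C shows that their conclusion can fail without such a condition. Part (ii) covers every $\Phi$ with bounded second derivative, including their choice of the normal distribution function.

## APPENDIX A: PROOF OF THEOREM 1

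Let
$$\alpha_n(u,v)=\frac1{\sqrt n}\sum_{i=1}^n\big[\mathbb I\{U_i\le u,V_i\le v\}-C(u,v)\big],$$
and let $\omega_n$ be the modulus of continuity of $\alpha_n$. We use Donsker's theorem in the following form [van der Vaart and Wellner (1996), Example 2.5.4 and Section 2.1.2]: $\alpha_n$ converges weakly to $B_C$ in $\ell^\infty([0,1]^2)$, and
$$\|\alpha_n\|_\infty=O_P(1),\qquad\omega_n(\delta_n)=o_P(1)\quad\text{whenever }\delta_n=o_P(1).\tag{9}$$
Probabilities are outer probabilities where necessary.

The smoothness of $C$ enters only through the next lemma.

**LEMMA A.1.** *Assume (6), and let $0\le\varepsilon\le1/2$. If $u,v,x,y\in[0,1]$ satisfy $|x-u|\le\varepsilon r_n(u)$ and $|y-v|\le\varepsilon r_n(v)$, then*
$$R:=C(x,y)-C(u,v)-C_u(u,v)(x-u)-C_v(u,v)(y-v)$$
*satisfies $|R|\le(2+3M)\,\varepsilon n^{-1/2}$.*

**PROOF.** The remainder $R$ is 1-Lipschitz in $x$ and in $y$. If $b(u)\le n^{-1/4}$, then $|x-u|\le\varepsilon n^{-1/2}$, and we replace $x$ by $u$. Likewise, if $b(v)\le n^{-1/4}$, we replace $y$ by $v$. This changes $R$ by at most $2\varepsilon n^{-1/2}$.

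Now either $x=u$, or
$$0<|x-u|\le\varepsilon n^{-1/4}b(u)\le b(u)^2/2.$$
As $b^2$ is 1-Lipschitz, we have $b^2\ge b(u)^2/2$ between $u$ and $x$. The same applies to $v$ and $y$. By the mean value theorem,
$$R=(x-u)\{C_u(\xi,y)-C_u(u,v)\}+(y-v)\{C_v(u,\zeta)-C_v(u,v)\}$$
for intermediate points $\xi$ and $\zeta$. Here and below, terms with a zero increment are omitted. Applying the mean value theorem again, one coordinate at a time, we get from (6)
$$|R|\le2M\Big\{\frac{(x-u)^2}{b(u)^2}+\frac{|x-u||y-v|}{b(u)b(v)}+\frac{(y-v)^2}{b(v)^2}\Big\}\le6M\varepsilon^2n^{-1/2}\le3M\varepsilon n^{-1/2}.$$
(If $b(u)b(v)=0$, the two points lie on a common edge and $R=0$.) $\square$

Put $J(u)=\{x\in[0,1]:|x-u|\le\varepsilon_nr_n(u)\}$. All remainder terms below are uniform in $u,v\in[0,1]$, $x\in J(u)$ and $y\in J(v)$.

**STEP 1** (*the shift caused by the marginals*). Almost surely, the $U_i$ are positive and distinct. Let $p(x)=\max\{U_i:\hat U_i\le x\}$, with $\max\varnothing=0$. Since $F$ and $\hat F_n$ are nondecreasing,
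$$\hat U_i\le x\iff U_i\le p(x).$$
Count the indices $i$ on both sides. By (1), the $\hat U_i$ are within $\eta_n$ of a permutation of $1/n,\ldots,n/n$, so the proportion on the left is within $\eta_n+1/n$ of $x$. The proportion on the right is $p(x)+n^{-1/2}\alpha_n(p(x),1)$. By (9), it follows first that $p(x)-u=o_P(1)$, and then that
$$p(x)-u=(x-u)-n^{-1/2}\alpha_n(u,1)+o_P(n^{-1/2}).\tag{10}$$

Each term on the right is small compared with $r_n(u)$. Only the middle one needs an argument. If $b(u)\ge n^{-1/8}$, then $r_n(u)\ge n^{-3/8}$, while the term is $O_P(n^{-1/2})$. Otherwise $u$ is within $n^{-1/4}$ of $0$ or $1$, where $\alpha_n(\cdot,1)$ vanishes, so the term is bounded by $r_n(u)\,\omega_n(n^{-1/4})$. Hence
$$|p(x)-u|/r_n(u)=o_P(1).\tag{11}$$
The analogues of (10) and (11) hold for $q(y)=\max\{V_i:\hat V_i\le y\}$.

**STEP 2** (*the expansion*). The empirical distribution function of the pseudo-observations is
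$$D_n(x,y):=\frac1n\sum_{i=1}^n\mathbb I\{\hat U_i\le x,\hat V_i\le y\}=C(p(x),q(y))+n^{-1/2}\alpha_n(p(x),q(y)).\tag{12}$$
By (11), we may apply Lemma A.1 to the first term with $\varepsilon=o_P(1)$, and (9) to the second. Substituting (10) gives
$$\begin{aligned}D_n(x,y)={}&C(u,v)+n^{-1/2}Z_n(u,v)\\&+C_u(u,v)(x-u)+C_v(u,v)(y-v)+o_P(n^{-1/2}),\end{aligned}\tag{13}$$
where
$$Z_n(u,v)=\alpha_n(u,v)-C_u(u,v)\alpha_n(u,1)-C_v(u,v)\alpha_n(1,v).$$

**STEP 3** (*averaging*). Extend $W_u$ from $(0,1)$ to a left-continuous function on $\mathbb R$ that equals $1$ on $(-\infty,0]$ and $0$ on $(1,\infty)$. By (W1), the extension is $z\mapsto\mu_u([z,\infty))$ for a signed measure $\mu_u$ on $[0,1]$ with mass one and total variation at most $3B+1$. By (W2), $\mu_u$ is carried by $J(u)$. By Fubini's theorem and (W3),
$$\int x\,\mu_u(dx)=\int_0^1W_u(z)\,dz=u+o(n^{-1/2}).$$

Integrate (13) with respect to $\mu_u(dx)\mu_v(dy)$. The left-hand side becomes the sum (2), except for the summands with $\hat U_i$ or $\hat V_i$ in $\{0,1\}$. These are bounded, and by (1) there are at most $4(n\eta_n+1)=o_P(\sqrt n)$ of them. On the right-hand side, the two linear terms integrate to $o(n^{-1/2})$. Thus
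$$\|\mathbb C_n-Z_n\|_\infty=o_P(1).$$
Finally, $Z_n$ is the image of $\alpha_n$ under a fixed bounded linear map on $\ell^\infty([0,1]^2)$, and this map sends $B_C$ to $G_C$. The continuous mapping theorem completes the proof. $\square$

## APPENDIX B: PROOF OF CONVERGENCE IN THEOREM 2

It remains to verify (W1)–(W3).

### B.1. The local linear and mirror-reflection processes

Let $h\le1/2$, $a=b(u)h$ and $\varepsilon_n=n^{1/4}h$. Then $\varepsilon_n\to0$ and $a\le\varepsilon_nr_n(u)$. The conditions are trivial when $a=0$, so let $a>0$. Both weight functions are then continuous.

*Local linear weights.* By the symmetry of $k$, the denominator in (3) is a fixed continuous function of $\min\{1,u/h,(1-u)/h\}\in[0,1]$. It is positive by the Cauchy–Schwarz inequality, and hence at least some $c>0$ depending only on $k$. So $|k_{u,h}|\le2k/c$, which gives (W1).

By construction, $k_{u,h}$ vanishes outside $[-1,1]$, has integral one and has first moment zero. The first two facts give (W2). Since $a\le h$, we have $u-as\in[0,1]$ whenever $k_{u,h}(s)\ne0$. Therefore
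$$\int_0^1W_u(z)\,dz=\int\!\!\int_0^1\mathbb I\{z\le u-as\}\,dz\;k_{u,h}(s)\,ds=\int(u-as)\,k_{u,h}(s)\,ds=u,$$
which gives (W3).

*Mirror-reflection weights.* The function $g_u(t)=P(0\le t+aS\le u)$ takes values in $[0,1]$ and has total variation at most $2$, which gives (W1). It has integral $u$ and vanishes outside $[-a,u+a]\subset[-1,2]$. So (W3) follows from
$$\int_0^1W_u(z)\,dz=\int_{-1}^2g_u(t)\,dt=u.$$
For (W2), let $z\in(0,1)$. If $z>u+a$, all three terms of $W_u(z)$ vanish. If $z<u-a$, then $g_u(2-z)=0$ and $W_u(z)=2-K(-z/a)-K(z/a)=1$.

This proves part (i), for both choices of $b$. $\square$

### B.2. The transformation process

The following lemma is Glaeser's (1963) inequality applied to a Steklov-type mean. We include the proof.

**LEMMA B.1.** *Let $f:\mathbb R\to[0,1]$ be continuous and monotone, with $|\mathrm Ef(t-hS)-f(t)|\le\beta$ for all $t$. Then*
$$\big|\sqrt{f(t')}-\sqrt{f(t)}\big|\le3\sqrt\beta/\sigma\qquad\text{whenever }|t'-t|\le h.$$

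**PROOF.** By symmetry we may take $f$ nondecreasing. Choose $f_2$ with $f_2''=f$, and put
$$g(t)=\frac{2\{\mathrm Ef_2(t-hS)-f_2(t)\}}{\sigma^2h^2},\qquad\lambda=\frac{\sqrt\beta}{\sigma h}.$$
Taylor's formula and $\mathrm ES=0$ give $f(t-h)\le g(t)\le f(t+h)$. The hypothesis gives $|g''|\le2\lambda^2$, so that
$$0\le g(t+s)\le g(t)+g'(t)s+\lambda^2s^2\qquad\text{for all }s.$$
The discriminant of this quadratic cannot be positive, that is, $|g'(t)|\le2\lambda\sqrt{g(t)}$. Hence $\sqrt{g(t+s)}\le\sqrt{g(t)}+\lambda|s|$, and
$$\sqrt{f(t+h)}\le\sqrt{g(t+2h)}\le\sqrt{g(t-h)}+3\lambda h\le\sqrt{f(t)}+3\lambda h.\qquad\square$$

Suppose that $\beta_n=o(n^{-1/2})$, and put $T_u=\Phi(\Phi^{-1}(u)-hS)$. For $z\in(0,1)$, the weight (5) equals $P(z\le T_u)$. It is thus left-continuous and satisfies (W1). Its integral is $\mathrm ET_u$, which is within $\beta_n$ of $\Phi(\Phi^{-1}(u))=u$.

Let $\gamma_n=3\sqrt{\beta_n}/\sigma=o(n^{-1/4})$. Lemma B.1, applied to $\Phi$ and to $1-\Phi$, gives
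$$|T_u-u|\le2\gamma_n\min(\sqrt u,\sqrt{1-u})+\gamma_n^2.$$
(If $\Phi^{-1}(u)$ is infinite, then $T_u=u$.) So (W2) and (W3) hold with $\varepsilon_n=2n^{1/4}\gamma_n+n^{1/2}\gamma_n^2$, and Theorem 1 applies.

If $\Phi'$ is Lipschitz with constant $L$, then $\beta_n\le L\sigma^2h_n^2/2$. This gives the last claim of part (ii). $\square$

**REMARK.** Symmetric integrable kernels on $[-1,1]$ that have integral one but take negative values can also be used. In Section B.1 only the constant $B$ changes, provided that the denominator in (3) never vanishes, as it must not if that estimator is to be defined. For the transformation estimator with Lipschitz $\Phi'$ and $h_n=o(n^{-1/4})$, apply the discriminant argument directly to $g=\Phi$ and $g=1-\Phi$. It gives the bound above with $\gamma_n=O(h_n)$, while the error in (W3) remains $O(h_n^2)$.

## APPENDIX C: NECESSITY IN THEOREM 2 AND A COUNTEREXAMPLE

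**Necessity.** Suppose that $\mathbb C_n^{(\mathrm T)}$ converges weakly to $G_C$. As $G_C(\cdot,1)\equiv0$,
$$\sup_u|\hat C_n^{(\mathrm T)}(u,1)-u|=o_P(n^{-1/2}).$$
Put $m_n(u)=n^{-1}\sum_{i=1}^nW_u(i/(n+1))$. Since the weights lie in $[0,1]$,
$$0\le m_n(u)-\hat C_n^{(\mathrm T)}(u,1)\le1-\hat C_n^{(\mathrm T)}(1,1)=o_P(n^{-1/2}).$$
Since they are also monotone, $m_n(u)$ is within $1/n$ of $\int_0^1W_u(z)\,dz=\Psi(\Phi^{-1}(u))$, where $\Psi(t)=\mathrm E\,\Phi(t-hS)$. Hence the nonrandom numbers
$$d_n=\sup_{0<u<1}|\Psi(\Phi^{-1}(u))-u|$$
are $o(n^{-1/2})$.

If $\Phi(t)<u<1$, then $t<\Phi^{-1}(u)$, and so $\Psi(t)\le u+d_n$ because $\Psi$ is nondecreasing. Letting $u\downarrow\Phi(t)$ gives $\Psi(t)\le\Phi(t)+d_n$, which is trivially true when $\Phi(t)=1$. In the same way, $\Psi(t)\ge\Phi(t)-d_n$. Thus $\beta_n\le d_n=o(n^{-1/2})$. $\square$

**Counterexample.** Let $\varphi$ be the standard normal density, and let $\Phi$ have the continuous density
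$$\Phi'(t)=\varphi(t)\Big\{1+\tfrac12\operatorname{sgn}(t)\min(|t|,1)^{1/4}\Big\}.$$
Since $\varphi/2\le\Phi'\le3\varphi/2$, both $\Phi'$ and $\Phi'^2/\Phi$ are bounded. For $0\le t\le1$,
$$\Phi(t)+\Phi(-t)-2\Phi(0)=\int_0^t\varphi(s)s^{1/4}\,ds\ge\tfrac45\varphi(1)\,t^{5/4}.$$
By the symmetry of $S$, the bandwidth $h_n=n^{-1/3}$ therefore gives
$$\sqrt n\,\beta_n\ge\tfrac25\varphi(1)\,\mathrm E|S|^{5/4}\;n^{1/12}\to\infty.$$
For the independence copula, all hypotheses of Theorem 2 of OGV then hold, but $\mathbb C_n^{(\mathrm T)}$ does not converge weakly to $G_C$.

## REFERENCES

CHEN, S. X. and HUANG, T.-M. (2007). Nonparametric estimation of copula functions for dependence modelling. *Canad. J. Statist.* **35** 265–282.

DEHEUVELS, P. (1979). La fonction de dépendance empirique et ses propriétés. *Acad. Roy. Belg. Bull. Cl. Sci. (5)* **65** 274–292.

DEVORE, R. A. and LORENTZ, G. G. (1993). *Constructive Approximation*. Springer, Berlin.

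FERMANIAN, J.-D., RADULOVIĆ, D. and WEGKAMP, M. (2004). Weak convergence of empirical copula processes. *Bernoulli* **10** 847–860.

GIJBELS, I. and MIELNICZUK, J. (1990). Estimating the density of a copula function. *Comm. Statist. Theory Methods* **19** 445–464.

GLAESER, G. (1963). Racine carrée d'une fonction différentiable. *Ann. Inst. Fourier (Grenoble)* **13** 203–210.

KOJADINOVIC, I. (2022). On Stute's representation for a class of smooth, possibly data-adaptive empirical copula processes. Available at arXiv:2204.11240.

KOJADINOVIC, I. and YI, B. (2021). A class of smooth, possibly data-adaptive nonparametric copula estimators containing the empirical beta copula. Available at arXiv:2106.10726.

OMELKA, M., GIJBELS, I. and VERAVERBEKE, N. (2009). Improved kernel estimation of copulas: Weak convergence and goodness-of-fit testing. *Ann. Statist.* **37** 3023–3058.

SEGERS, J. (2012). Asymptotics of empirical copula processes under non-restrictive smoothness assumptions. *Bernoulli* **18** 764–782.

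SEGERS, J., SIBUYA, M. and TSUKAHARA, H. (2017). The empirical beta copula. *J. Multivariate Anal.* **155** 35–51.

VAN DER VAART, A. W. (1994). Weak convergence of smoothed empirical processes. *Scand. J. Statist.* **21** 501–504.

VAN DER VAART, A. W. and WELLNER, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.
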